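\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Fluctuation Stresses and Alignment\\ of Sheared Smectics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a defect-free one-component smectic in slow steady shear, using
rotationally invariant hydrodynamics at one-loop order. The tension that
governs long undulations is found in closed form for every orientation short
of perpendicular. It depends on the ratio $\mu$ of the in-layer to the
sliding viscosity, and the viscosity window of Goulian and Milner is absent.
With no normal stress difference across the flow, parallel ($c$) alignment
is unstable for $\mu>1/4$ and stable for $\mu<1/4$. Intermediate
orientations have a second instability, to oblique compression waves.
Perpendicular ($a$) alignment resists undulations for $5/8\le\mu<11/8$, but
its tilt fluctuations diverge for $\mu\ge11/8$.
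\end{abstract}
\maketitle

A sheared smectic can keep its layer spacing in any orientation whose layers
contain the flow direction. The layer normal may lie along the velocity
gradient (the $c$ orientation), along the vorticity (the $a$ orientation),
or at any angle $\theta$ from $c$ between these. Both extremes are observed
in thermotropics and in diblock copolymers \cite{expt}. In deterministic
hydrodynamics, shear does not affect undulations along the vorticity
\cite{oba}. It does, however, suppress thermal fluctuations \cite{br,ram}.
At a fixed number of layers this acts as a dilation and can buckle the $c$
orientation \cite{zg,mo}. A flow-induced tilt of the director has a similar
effect at second order in the shear rate $\dot\gamma$ \cite{abp}, and
anisotropic viscosity can destabilize boundaries between $a$ and $c$ domains
\cite{hv}. The work closest to ours is that of Goulian and Milner \cite{gm},
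who computed the one-loop response of the layers. They found a positive
layer tension for $a$, and elsewhere a tension proportional to
$-(2+\eta'/\eta_3)(\dot\gamma\cos\theta)^{4/3}$, with $\eta'$ and $\eta_3$
viscosities defined below. They concluded that every orientation is stable
when $\eta'/\eta_3$ lies between $-4$ and $-2$.

In this paper we carry out the one-loop calculation with the complete
hydrodynamics, in which the viscosity tensor turns with the layers and the
secondary flows convect the fluctuations. We show that the factor
$2+\eta'/\eta_3$ comes entirely from holding the kinetic coefficient fixed
in the laboratory frame. Its place is taken by
\begin{equation}
\Big(4-\frac1\mu\Big)\Big(1-\frac\mu3\tan^2\theta\Big),\qquad
\mu\equiv\frac{\eta_2}{\eta_3},
\label{factor}
\end{equation}
where $\eta_2$ and $\eta_3$ are the shear viscosities of the $a$ and $c$
orientations. The tension therefore changes sign at a finite angle. We find
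that intermediate orientations are nevertheless unstable on both sides of
this angle, through a different mode. For the $a$ orientation we establish
the sign of the tension analytically over a range of $\mu$, and find a
threshold beyond which its fluctuations diverge. As in \cite{gm}, the
results are perturbative. They hold to leading order in the thermal noise
and then in the shear rate, for long-wavelength disturbances that do not
vary along the flow.

The physical picture is as follows. Take the flow along $\hat x$, let
$\hat N$ be the layer normal, and let $\hat Y=\hat N\times\hat x$. The shear
has a part that slides the layers over one another and a part that acts
within them. Newtonian friction gives no stress in the $(Y,N)$ plane, but
the distorted fluctuations do. Up to a pressure, the mean stress $\Sigma$ in
this plane is specified by
\begin{equation}
\Pi\equiv\Sigma_{NN}-\Sigma_{YY},\qquad m\equiv\Sigma_{YN}.
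\end{equation}
A positive $\Pi$ buckles the layers in the familiar way \cite{dgp}. The
shear stress $m$ vanishes by mirror symmetry in the $a$ and $c$
orientations, but an undulation mixes the two kinds of shear and so
generates it. In an intermediate orientation there is no such mirror, and
$m$ can respond to compression as well as to tilt.

We first calculate $\Pi$ and $m$ in a uniform state. We then derive the
growth rates of long waves from them and compare with \cite{gm}. The $a$
orientation requires a separate analysis, which we give last.

We describe the layers as level surfaces of a field $\Phi$, with
$\hat N=\nabla\Phi/|\nabla\Phi|$. The energy and the viscous stress are
\cite{mpp,dgp}
\begin{gather}
{\cal H}=\frac12\int d^3r\,\big[B(1-|\nabla\Phi|)^2
+K(\nabla\cdot\hat N)^2\big],\\
\sigma^v_{ij}=2\eta_2A_{ij}
+2(\eta_3-\eta_2)(N_iA_{jl}+N_jA_{il})N_l
+\eta'N_iN_j\,N_lA_{ln}N_n,
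\label{visc}
\end{gather}
where $A$ is the strain rate. Positive dissipation requires
$\eta_2,\eta_3>0$ and $\eta'>\eta_2-4\eta_3$. The flow is incompressible and
has no inertia. It carries the layers, apart from permeation with
coefficient $b_p$, and each dissipative term has its equilibrium noise. We
measure lengths in units of $\lambda=\sqrt{K/B}$, stresses in units of $B$,
and viscosities in units of $\eta_3$. The small parameters are then
\begin{equation}
g=\frac{k_BT}{B\lambda^3},\qquad \gamma=\frac{\dot\gamma\eta_3}{B}.
\end{equation}
With the mean layer normal along $\hat z$, the mean flow is
$v_x=\gamma_ay+\gamma_cz$, where $\gamma_a=\gamma\sin\theta$ and
$\gamma_c=\gamma\cos\theta$.

Write $\Phi=(1-e)z-u$. The mean dilation $e$ is measured from the spacing
that is stress free at rest, and we take it to be of order $g$. With
$k=|\vec q_\perp|$, the energy of a mode of $u$ is $\frac12\omega|u|^2$,
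where
\begin{equation}
\omega=q_z^2-ek^2+k^4,
\end{equation}
up to terms of order $ek^4$ and $e^2k^2$. The flow that moves the layers is
polarized along $\hat z-q_z\vec q_\perp/k^2$. Projecting the Stokes equation
on this vector gives a viscous resistance $q^4/k^2+\eta'q_z^2$. Two forces
act against it. One is the elastic force $-\omega u$. The other is the
divergence of the change in Eq.~(\ref{visc}) caused by the tilt
$\delta\hat N=-i\vec q_\perp u$ at the mean strain rate. Following a
convected wave vector, we obtain $\dot u=(\alpha-\beta\omega)u+{}$noise,
with
\begin{gather}
\beta=b_p+\frac{k^2}{q^4+\eta'q_z^2k^2},\label{beta}\\
\alpha=k^2\,
\frac{2(1-\mu)(k^2-q_z^2)(A_{kk}+A_{zz})
+\eta'[2kq_zA_{kz}+(k^2-q_z^2)A_{zz}]}{q^4+\eta'q_z^2k^2}.
\label{alpha}
\end{gather}
Here the index $k$ denotes the component along $\vec q_\perp$. The term
$\alpha$, which is absent from \cite{gm}, describes the folding of an
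anisotropic viscous medium \cite{biot}. The steady equal-time correlation
function $\chi(\vec q\,)$ of $u$ obeys
\begin{equation}
-q_x\Big(\gamma_a\frac{\partial}{\partial q_y}
+\gamma_c\frac{\partial}{\partial q_z}\Big)\chi
=2\alpha\chi-2\beta(\omega\chi-g).
\label{chieq}
\end{equation}

To obtain the stress we use virtual work, as in the theory of Brownian
suspensions \cite{de}. For a given configuration the Stokes problem is
linear, and the reciprocal theorem splits the mean stress into two parts.
The first is viscous. The work of the second on a virtual mean flow equals
the change in $\langle{\cal H}+g\ln{\cal P}\rangle$ when the layers are
carried, free of forces, by that flow. Here ${\cal P}$ is the actual
distribution of configurations; nothing is assumed to be minimized. To order
$g$ the distribution may be taken Gaussian, and this free energy has density
$\frac12e^2+\frac12\int_q(\omega\chi-g\ln\chi)$, with
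$\int_q\equiv\int d^3q/(2\pi)^3$. The virtual flow changes $e$, convects
$\vec q$ while preserving $d^3q$, and changes $\chi$ at the rate
$2\alpha\chi$. Its power is therefore
\begin{equation}
e\dot e+\int_q\Big[\tfrac12\dot\omega\,\chi+\alpha\,(\omega\chi-g)\Big],
\label{work}
\end{equation}
where $\alpha$ is evaluated for the virtual strain rate.

The flow $v_y=z$ measures $m$. It gives $\dot e=0$ and
$\dot\omega=-2q_yq_z$. The flow $v_z=z$, $v_y=-y$ measures $\Pi$. It gives
$\dot e=1$ and $\dot\omega=-k^2+O(\omega)$. Subtracting the state at rest,
and writing $\delta\chi=\chi-g/\omega$, we have
\begin{equation}
\Pi=e-\frac12\int_qk^2\,\delta\chi,\qquad
m=-\int_qq_yq_z\,\delta\chi .
\label{stress}
\end{equation}

The terms omitted from Eq.~(\ref{stress}) are of higher order in $\gamma$.
To see this, note that $\Pi$ and $m$ are even under reversal of the flow, so
that weakly perturbed modes contribute at order $\gamma^2$. Larger
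contributions come from modes whose relaxation rate $\omega/k^2$ competes
with convection. These have $q_z\sim k^2$, with $k\sim\gamma^{1/3}$ for
$\theta<\pi/2$ and $k\sim\gamma^{1/2}$ for $\theta=\pi/2$. For such modes
the other terms of Eq.~(\ref{work}) are smaller than those retained by a
factor $\omega/k^2\sim k^2$. The viscous part of the stress, averaged over
equilibrium fluctuations, has the uniaxial form of Eq.~(\ref{visc}) and adds
nothing to $\Pi$ or $m$. Its correction under shear involves
$\gamma\int_qk^2\delta\chi$, and is smaller than the terms retained by at
least one power of $k$.

For the same modes we may put $\beta=1/k^2$ and
$\alpha=2(1-\mu)\gamma_aq_xq_y/k^2$ in Eq.~(\ref{chieq}), with errors of
relative order $k^2$. Along a convected wave vector this $\alpha$ equals
$(\mu-1)\,d\ln k^2/dt$, so the folding term can be integrated exactly. The
method of characteristics \cite{ok,gm} gives
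\begin{equation}
\chi=2g\int_0^\infty\frac{d\tau}{k_\tau^2}
\Big(\frac{k_\tau}{k}\Big)^{4(1-\mu)}
\exp\Big(-2\int_0^\tau d\tau'\,
\frac{\omega(\vec q_{\tau'})}{k_{\tau'}^2}\Big),
\label{chi}
\end{equation}
where $\vec q_\tau=\vec q+\tau q_x(\gamma_a\hat y+\gamma_c\hat z)$ is the
wave vector a time $\tau$ earlier. At fixed $\tau$ the integral over $q_z$
is Gaussian. With $I_n=\int_0^\tau d\tau'\,\tau'^n/k_{\tau'}^2$, its weight
and mean are
\begin{equation}
\sqrt{\frac{\pi}{2I_0}}\;e^{-2\gamma_c^2q_x^2(I_2-I_1^2/I_0)},\qquad
\overline{q_z}=-\gamma_cq_x\frac{I_1}{I_0}.
\label{gauss}
\end{equation}

Consider first any fixed $\theta<\pi/2$. The relevant times are
$\tau\sim\gamma_c^{-2/3}$, so $\gamma_a\tau$ is small; this requires only
$\cos\theta\gg\gamma^{1/2}$. We use as integration variable the value of
$\vec q_\perp$ at the midpoint $\tau/2$, written
$\kappa(\cos\phi,\sin\phi)$. The Jacobian is unity. To first order in
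$\gamma_a\tau$, with $\zeta=\gamma_a\tau\sin\phi\cos\phi$,
\begin{gather*}
I_0=\frac{\tau}{\kappa^2},\qquad
\frac{I_1}{I_0}=\frac\tau2\Big(1-\frac\zeta3\Big),\qquad
I_2-\frac{I_1^2}{I_0}=\frac{\tau^3}{12\kappa^2},\qquad
\int_0^\tau k_{\tau'}^2\,d\tau'=\kappa^2\tau,\\
\frac1{k_\tau^2}\Big(\frac{k_\tau}{k}\Big)^{4(1-\mu)}
=\frac{1+(3-4\mu)\zeta}{\kappa^2},\qquad
q_y=\kappa\big(\sin\phi-\tfrac12\gamma_a\tau\cos\phi\big).
\end{gather*}
In both stresses the radial integral is
$\int_0^\infty\kappa^2e^{-2\kappa^2\tau}d\kappa=\sqrt\pi/[4(2\tau)^{3/2}]$.
Terms odd in $\phi$ drop out, leaving
\begin{gather}
\Pi=e+\frac{g}{128\pi^2}\int_0^{2\pi}\!d\phi\int_0^\infty\frac{d\tau}{\tau^2}
\Big(1-e^{-\gamma_c^2\tau^3\cos^2\phi/6}\Big),\\
m=\frac{g\gamma_a\gamma_c}{128\pi^2}\int_0^{2\pi}\!d\phi\,\cos^2\phi
\Big[\Big(\frac83-4\mu\Big)\sin^2\phi-\frac12\Big]
\int_0^\infty\! d\tau\,
\exp\Big(2e\tau-\frac{\gamma_c^2\tau^3\cos^2\phi}{6}\Big).
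\label{mint}
\end{gather}
We have kept $e$ in Eq.~(\ref{mint}) only in order to extract the derivative
$m_e\equiv\partial m/\partial e$ at $e=0$.

The $\tau$ integrals are gamma functions. The angular integrals follow from
$\int_0^{2\pi}|\cos\phi|^nd\phi
=2\sqrt\pi\,\Gamma(\frac{n+1}2)/\Gamma(\frac n2+1)$, and from the fact that
$\sin^2\phi$ has mean $1/(n+2)$ with this weight. For $m$ we have $n=4/3$,
and the square bracket averages to $\frac3{10}(1-4\mu)$. For $m_e$ we have
$n=2/3$, and it averages to $\frac12(1-3\mu)$. Thus
\begin{align}
\Pi&=e+C_1\,g\,\gamma_c^{2/3},\label{Pi}\\
m&=-(4\mu-1)\,C_2\,g\,\gamma_a\gamma_c^{1/3},\label{m}\\
m_e&=-2(3\mu-1)\,C_1\,g\,\gamma_a\gamma_c^{-1/3},\label{me}
\end{align}
where
\begin{equation}
C_1=\frac{\Gamma(\frac23)\Gamma(\frac56)}
{64\cdot6^{1/3}\pi^{3/2}\Gamma(\frac43)}\approx2.64\times10^{-3},\qquad
C_2=\frac{3\cdot6^{1/3}\Gamma(\frac43)\Gamma(\frac76)}
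{640\,\pi^{3/2}\Gamma(\frac53)}\approx1.40\times10^{-3}.
\end{equation}
None of these results depends on $\eta'$, $b_p$, or a short-distance cutoff.

We now turn to stability. A disturbance with a component of wave vector
along $\hat x$ is convected to short wavelengths, so we consider waves with
unit normal $\hat p=(0,p_y,p_z)$. We need the one-loop response at vanishing
wave number and frequency. In this limit the stress at each point is that of
the uniform state with the local orientation, dilation and shear rates. The
limit is self-consistent, since the growth rates found below are smaller, by
at least a factor $g$, than the relaxation rates of the modes that produce
the stress. The mean layers move with the mean flow; permeation and the
divergence of the fluctuation flux $\langle u\vec v\,\rangle$ enter only at
second order in the wave number.

Incompressibility makes the displacement in the $(y,z)$ plane parallel to
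$\hat\ell=(0,-p_z,p_y)$. Let $\epsilon$ be its derivative along $\hat p$.
The layers then dilate by $\delta e=p_yp_z\epsilon$ and tilt by
$\psi=p_y^2\epsilon$, so that $\hat N=\hat z-\psi\hat y$ and
$\hat Y=\hat y+\psi\hat z$. If the gradient of $v_x$ changes by
$\vartheta\hat p$, the local shear rates change by
\begin{equation}
\delta\gamma_a=\vartheta p_y+\gamma_c\psi,\qquad
\delta\gamma_c=\vartheta p_z-\gamma_a\psi .
\end{equation}
We need $\vartheta$ only at order $g^0$. From Eq.~(\ref{visc}),
$\sigma^v_{xi}=\mu\gamma_aY_i+\gamma_cN_i$, and force balance along $\hat x$
gives
\begin{equation}
\vartheta=(1-\mu)\,\frac{\gamma_cp_y+\gamma_ap_z}{\mu p_y^2+p_z^2}\,\psi .
\end{equation}
The remaining stress in the $(y,z)$ plane is
$\Pi\hat N\hat N+m(\hat N\hat Y+\hat Y\hat N)$ plus a pressure. Force
balance along $\hat\ell$ eliminates the pressure and reads
\begin{equation}
-(1+\eta'p_y^2p_z^2)\,\dot\epsilon
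=p_yp_z(\delta\Pi+4m\psi)+(p_y^2-p_z^2)(\delta m-\Pi\psi)
\equiv M(\hat p)\,\epsilon .
\label{force}
\end{equation}
The viscosity on the left is positive, so the wave grows if $M<0$. Since
$\delta\gamma_a$ and $\delta\gamma_c$ are proportional to $\psi$,
\begin{equation}
M=p_y^2p_z^2+p_yp_z(p_y^2-p_z^2)\,m_e+p_y^2M_1(\hat p),
\label{M}
\end{equation}
where, for $\theta<\pi/2$, $M_1$ is smooth and of order $g$. Instability is
thus possible only for $\hat p$ near $\hat y$ or near $\hat z$.

For $\hat p=\hat y$ the wave is an undulation. Here
$\delta\gamma_a=\gamma_c\psi/\mu$ and $\delta\gamma_c=-\gamma_a\psi$, and
$M$ is the layer tension
\begin{equation}
\Lambda=\Delta-\Pi,\qquad
\Delta\equiv\frac{\gamma_c}{\mu}\frac{\partial m}{\partial\gamma_a}
-\gamma_a\frac{\partial m}{\partial\gamma_c}.
\label{tension}
\end{equation}
In the notation of \cite{gm}, $\delta\omega=\Lambda q_y^2$. Allowing a small
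$p_z$ lowers $M$ only at order $g^2$. Inserting Eq.~(\ref{m}), we find
\begin{equation}
\Delta=-C_2\,g\,\Big(4-\frac1\mu\Big)\Big(1-\frac\mu3\tan^2\theta\Big)
(\gamma\cos\theta)^{4/3}.
\label{Delta}
\end{equation}

Undulations grow when $\Pi>\Delta$, so the outcome depends on how the sample
is held. Suppose that the spacing is adjusted to make $\Pi=0$, which is the
counterpart of the counterterm condition in \cite{gm}. Then the $c$
orientation is unstable for $\mu>1/4$ and stable for $\mu<1/4$. In either
case the tension changes sign at
\begin{equation}
\tan^2\theta_s=3/\mu .
\end{equation}
For isotropic viscosity, undulations grow only for $\theta<60^\circ$.
Suppose instead that the spacing keeps its value at rest, $e=0$. Then
Eq.~(\ref{Pi}) dominates and $\Lambda=-C_1g(\gamma\cos\theta)^{2/3}$, which
is negative for every $\mu$ and every $\theta<\pi/2$. This is the effective
dilation proposed in \cite{zg,mo}, here with its coefficient for a
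one-component smectic in any of these orientations.

For $\hat p$ near $\hat z$ the wave is mostly a sliding of the layers, with
a slight compression. Pure sliding leaves the layers unchanged, so
$M(\hat z)=0$ to all orders in $g$. Equation~(\ref{M}) gives
$M\simeq p_y^2-m_ep_y$, with relative corrections of order $g$ to both
coefficients. If $m_e\ne0$, then $M$ is negative for small $p_y$ of one
sign. The largest growth rate occurs at $p_y=m_e/2$ and equals
\begin{equation}
\frac{m_e^2}{4}=(3\mu-1)^2C_1^2\,g^2\,\gamma^{4/3}\,
\frac{\sin^2\theta}{\cos^{2/3}\theta}.
\label{oblique}
\end{equation}
Although this rate is of order $g^2$, it is fixed by the one-loop stress,
because no higher loop can add a constant to $M$. Hence for $\mu\neq1/3$
every orientation with $0<\theta<\pi/2$ is unstable at sufficiently long
wavelength, even where its tension is positive. In the $a$ and $c$
orientations mirror symmetry forbids the term linear in $p_y$. An
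instability of this form was found by Kole {\it et al.} \cite{kole} in
two-dimensional chiral active layers, where the coupling is a
phenomenological active stress. Equation~(\ref{me}) shows that thermal
fluctuations generate it in a passive, achiral smectic under shear.

We can now identify the origin of the factor $2+\eta'$ in \cite{gm}, which
also checks our method. Take $\theta=0$. With our sign convention for $u$,
the Hamiltonian and convective term used there are unchanged by the tilt
$u\to\psi y+\frac12\psi^2z+u(x,y+\psi z,z)$. The kinetic coefficient,
however, stays in the laboratory frame, where $q_z$ becomes $q_z+\psi q_y$.
Since $\beta\simeq k^{-2}[1-(2+\eta')q_z^2/k^2]$, the tilt multiplies
$\beta$ by $1+\rho q_z$, with $\rho=-2(2+\eta')\psi q_y/k^2$. Put
$b=\gamma_cq_x$ and $Z=q_z+b\tau/2$. The integrand of Eq.~(\ref{chi}) then
acquires the factor
\[
1+\rho\Big[Z+\frac{b\tau}2
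-\frac{2\tau Z}{k^2}\Big(Z^2+\frac{b^2\tau^2}4+k^4\Big)\Big].
\]
The variable $Z$ is Gaussian with variance $k^2/4\tau$. The mean of $q_z$
times this factor is
\[
\frac\rho4\Big(k^2\frac{\partial\ln W}{\partial\tau}-b^2\tau^2\Big),\qquad
W=\tau^{-1/2}\exp\Big(-2k^2\tau-\frac{b^2\tau^3}{6k^2}\Big),
\]
and $W$ is the weight in the remaining $\tau$ integral. The total derivative
drops out once the value at $b=0$ is subtracted. What is left is
Eq.~(\ref{mint}) with $\gamma_a[\cdots]$ replaced by
$-(2+\eta')\psi\gamma_c\sin^2\phi$. The tension in that model is therefore
\begin{equation}
m/\psi=-C_2\,g\,(2+\eta')\,\gamma^{4/3}.
\end{equation}
This reproduces the result of \cite{gm}, including the constant
$1.4\times10^{-3}$ obtained there numerically. When the viscosity tensor
turns with the layers, $\beta$ depends only on the wave vector in the layer
frame, and this contribution is absent.

It remains to treat the $a$ orientation, where $\gamma_a\tau$ is not small.
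We need $\Pi$ at $\gamma_c=0$ and $m$ to first order in $\gamma_c$. Let
$s=q_y/q_x$, $L=\gamma\tau$, $s'=s+L$ and $s_0=(s+s')/2$. Define $w=1+s^2$,
$w'=1+s'^2$, $R=w'/w$, and
\[
I=\int_s^{s'}\frac{dr}{1+r^2},\qquad
\bar s=\frac1I\int_s^{s'}\frac{r\,dr}{1+r^2},\qquad
J=\int_s^{s'}(1+r^2)\,dr=L\Big(1+s_0^2+\frac{L^2}{12}\Big).
\]
The weight in Eq.~(\ref{gauss}) is now $|q_x|\sqrt{\pi\gamma/2I}$, and the
mean is $\overline{q_z}=\gamma_cq_x(s-\bar s)/\gamma$. The $q_x$ integral is
$\int q_x^2\exp(-2q_x^2J/\gamma)\,dq_x$. With ${\cal K}=I^{-1/2}J^{-3/2}$,
we obtain
\begin{gather}
\int_qk^2\delta\chi=\frac{g\gamma}{32\pi^2}\,P,\qquad
P=\int_0^\infty dL\Big[\int_{-\infty}^\infty ds_0\,{\cal K}R^{1-2\mu}
-\frac\pi{L^2}\Big],\label{P}\\
m=-\frac{g\gamma_c}{32\pi^2}\,Q,\qquad
Q=\int_0^\infty dL\int_{-\infty}^\infty ds_0\,{\cal K}\,
\frac{s(s-\bar s)}{w}R^{1-2\mu}.\label{Q}
\end{gather}
The term $\pi/L^2$ subtracts the state at rest. By Eqs.~(\ref{stress}) and
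(\ref{tension}), the tension is
\begin{equation}
\Lambda=\frac{g\gamma}{32\pi^2}\times
\begin{cases}Q,&\Pi=0,\\ Q+\frac12P,&e=0.\end{cases}
\label{atension}
\end{equation}

The reflection $s_0\to-s_0$ sends $(s,s',\bar s,R)$ to
$(-s',-s,-\bar s,1/R)$ and preserves ${\cal K}$. We may therefore replace
$R^{1-2\mu}$ in $P$ by $\cosh[(2\mu-1)\ln R]$, and the factor multiplying
${\cal K}$ in $Q$ by
\begin{equation}
S=\frac{s(s-\bar s)}{2w}R^{1-2\mu}+\frac{s'(s'-\bar s)}{2w'}R^{2\mu-1}.
\end{equation}
It suffices to consider $s_0\ge0$. There $R\ge1$, and $0\le\bar s\le s_0$
because the weight $1/(1+r^2)$ decreases with $|r|$.

At small $L$ the symmetrized $L$ integrands of $P$ and $Q$ are bounded. At
large $L$ the range $s>L$ contributes $O(L^{-3})$. In the range $s<L$ we
have $J\sim L^3$, $R\sim L^2/w$ and $1/I\sim1+\max(s,0)$. Up to logarithms,
both $L$ integrands are therefore bounded by a multiple of
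$L^{-3}+L^{2|2\mu-1|-9/2}$. For $\mu>7/8$ they are dominated by $s=O(1)$,
where $s'(s'-\bar s)/w'\to1$, and both behave as $L^{4\mu-13/2}$ with a
positive coefficient. It follows that $P$ and $Q$ are finite if and only if
\begin{equation}
\mu<11/8 .
\end{equation}
For $\mu\ge11/8$ the mean square tilt of the layers, Eq.~(\ref{P}), is
infinite at any shear rate. The cause is the folding term. As shear within
the layers stretches a wave vector, the amplitude grows as $k^{2(\mu-1)}$,
and modes with small $q_x$ grow for a long time before bending damps them.

Below this threshold we can determine the sign of the tension without
evaluating the integrals. With $f(s)=s(1+s^2)^{4\mu-3}$,
\[
2(ww')^{2\mu-1}S=\tfrac12L\,[f(s')-f(s)]+(s_0-\bar s)\,[f(s')+f(s)].
\]
For $\mu\ge5/8$ the odd function $f$ is increasing. The first term is then
positive, and the second is nonnegative because $s'\ge|s|$. Hence $Q>0$, and
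at $\Pi=0$ the $a$ orientation is stable against undulations for
$5/8\le\mu<11/8$.

At fixed spacing the effective dilation competes with $Q$ at the same order
in $\gamma$, and we need quantitative bounds. Let $\mu\ge3/4$ and
$X=(2\mu-\frac32)\ln R\ge0$. Then
\[
2\sqrt{ww'}\,S=\big[\tfrac12L^2+2s_0(s_0-\bar s)\big]\cosh X
+L(2s_0-\bar s)\sinh X\ \ge\ \tfrac12L^2 .
\]
With $h^2=1+L^2/4$ we have $\sqrt{ww'}\le(w+w')/2=s_0^2+h^2$, so
$S\ge L^2/[4(s_0^2+h^2)]$. For any $F\ge0$, H\"older's inequality gives
\begin{equation}
\int F{\cal K}\,ds_0\ \ge\
\Big(\int\frac FJ\,ds_0\Big)^{3/2}\Big(\int FI\,ds_0\Big)^{-1/2}.
\label{holder}
\end{equation}
Take $F=1/(s_0^2+h^2)$. Since $J\le L(s_0^2+h^2)$, the first integral on the
right is at least $\pi/(2Lh^3)$. The overlap of two Lorentzians is largest
when their centers coincide, so the second is at most
$\pi L/[h(1+h)]\le\pi L/(2h)$. Therefore
\begin{equation}
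Q\ \ge\ \frac\pi8\int_0^\infty\frac{dL}{h^4}=\frac{\pi^2}{16}>0.61 .
\end{equation}
Now take $F=1$, for which the two integrals are
$\pi L^{-1}(1+L^2/12)^{-1/2}$ and $\pi L$. Since the hyperbolic cosine in
$P$ is at least one,
\begin{equation}
P\ \ge\ \pi\int_0^\infty\frac{dL}{L^2}
\Big[\Big(1+\frac{L^2}{12}\Big)^{-3/4}-1\Big]
=-\frac{\sqrt3\,\pi^{3/2}\,\Gamma(\frac54)}{8\,\Gamma(\frac74)}>-1.19 .
\end{equation}
Thus $Q+\frac12P>0$. For $3/4\le\mu<11/8$ the $a$ orientation resists
undulations even when its spacing cannot relax. At $\mu=1$,
Eq.~(\ref{atension}) has the sign and scaling reported in \cite{gm}; we have
not confirmed the numerical prefactor given there for this orientation.

We have worked in an unbounded sample, and the coefficients we find are
small. Walls a distance $D$ apart require a negative tension of order
$\lambda/D$ before undulations grow \cite{dgp}, and the oblique wave of
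Eq.~(\ref{oblique}) is weaker still. The effects are therefore most likely
to be seen in block copolymers, where $\gamma$ need not be very small. The
threshold $\mu=11/8$ is also within reach of such materials. For a stack of
equally thick Newtonian layers, $\eta_2$ and $\eta_3$ are the arithmetic and
harmonic means of the two viscosities, and the threshold corresponds to a
viscosity ratio of about $3.2$. Beyond it the divergence must be cut off by
sample size, inertia or nonlinearity, and we have not determined the
resulting state. We have also left open the sign of Eq.~(\ref{atension})
below the stated ranges of $\mu$, and the oblique wave at the single value
$\mu=1/3$. Defects and higher loops have been neglected throughout.

We have shown that the stability of a slowly sheared smectic at one-loop
order is controlled by two components of its fluctuation stress and by the
single viscosity ratio $\eta_2/\eta_3$. The window in $\eta'$ within which
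all orientations appeared stable does not survive in the rotationally
invariant theory, where Eq.~(\ref{factor}) replaces the factor that produced
it. For $3/4\le\mu<11/8$, which includes isotropic viscosity, $a$ is the
only orientation that escapes both the undulation and the oblique wave,
whether the spacing is fixed or the normal stress difference is relaxed.
Outside this range the preference for $a$ is not universal. A small in-layer
viscosity stabilizes $c$ at $\Pi=0$, and a large one makes the fluctuations
of $a$ diverge.

\end{document}
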